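\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\cov}{\mathbb{C}ov}
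\DeclareMathOperator{\var}{\mathbb{V}ar}

\begin{document}

\title[A short proof of lower Gaussian bounds for the RCM]{A short proof of lower Gaussian heat kernel bounds for the Random Conductance Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the Gaussian lower heat kernel bound of Andres and Halberstam for random walks among degenerate ergodic conductances on $\Z^d$. It combines two energy estimates with chaining along a random path, and uses no Harnack inequality. The bound turns out to hold under a moment condition alone; assumptions on correlations are needed only for the tail of the random scale beyond which it is valid. We also show that the tail exponent originally stated has to be corrected in one range of parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model}
Fix $d\geq 2$. Let $|\cdot|$ be the $\ell^1$-norm on $\Z^d$, write $x\sim y$ when $|x-y|=1$, and let $E_d$ be the set of nearest-neighbour edges. An environment $\om\in\Omega=(0,\infty)^{E_d}$ assigns a \emph{conductance} $\om(e)=\om(x,y)$ to each edge $e=\{x,y\}$. We put
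\[
\mu^\om(x):=\sum_{y\sim x}\om(x,y),\qquad
\nu^\om(x):=\sum_{y\sim x}\frac1{\om(x,y)},\qquad
W:=\mu^\om+\nu^\om .
\]
Note that $W\geq 4d$ and $1/W\leq\mu^\om\leq W$. Translations act by $(\tau_z\om)(x,y)=\om(x+z,y+z)$. The environment is sampled from a law $\prob$ on $\Omega$, with expectation $\mean$.

\begin{assumption}\label{asm:ergodic}
The law $\prob$ is invariant and ergodic under $(\tau_z)_{z\in\Z^d}$.
\end{assumption}

The \emph{constant speed random walk} $(X_t)_{t\geq0}$ in the environment $\om$ is generated by
\[
\cL^\om f(x)=\frac1{\mu^\om(x)}\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big).
\]
If $\mathrm P^\om_x$ denotes its law when started at $x$, its heat kernel is
\[
p^\om(t,x,y):=\frac{\mathrm P_x^\om[X_t=y]}{\mu^\om(y)}=p^\om(t,y,x).
\]

\subsection{Main Results}
Two-sided Gaussian estimates for $p^\om$ are due to Delmotte \cite{De99} for uniformly elliptic conductances and to Barlow \cite{Ba04} for supercritical percolation clusters; the surveys \cite{Bi11,An25} describe the wider subject. For ergodic conductances satisfying a moment condition, Andres, Deuschel and Slowik obtained the Gaussian upper bound \cite{ADS16a} and a parabolic Harnack inequality \cite{ADS16}, which yields a lower bound near the diagonal. Andres and Halberstam \cite{AH} extended the lower bound away from the diagonal under the following additional hypothesis, and left open whether moment conditions suffice. Taylor \cite{Ta21} adapted their argument to diffusions.

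\begin{assumption}\label{asm:mixing}
The law $\prob$ satisfies one of the conditions below, in which monotonicity refers to the coordinatewise order on $\Omega$.
\begin{enumerate}\setlength{\itemsep}{4pt}
\item[(A1)] \emph{FKG inequality and polynomial mixing.} We have $\cov(f,g)\geq0$ for all non-decreasing $f,g\in L^2(\prob)$ depending on finitely many edges. Moreover, for some $\gamma>d^2$ and $C_{\mathrm{mix}}<\infty$, every non-decreasing $f\in L^2(\prob)$ determined by the edges at $0$ obeys
\[
\cov(f,f\circ\tau_x)\leq C_{\mathrm{mix}}\mean[f^2]\,|x|^{-\gamma},\qquad x\neq0 .
\]
\item[(A2)] \emph{Spectral gap.} For some $C_{\mathrm{sg}}<\infty$ and all $f\in L^2(\prob)$,
\[
\var(f)\leq C_{\mathrm{sg}}\sum_{e\in E_d}\mean\big[(\partial_ef)^2\big],\qquad
\partial_ef(\om):=\limsup_{h\to0}\frac{f(\om+h\mathbf 1_{\{e\}})-f(\om)}h .
\]
\item[(A3)] \emph{Finite range dependence.} For some $\mathfrak R<\infty$ and all $x$, the conductances at $x$ are independent of the family of conductances at the vertices $z$ with $|z-x|\geq\mathfrak R$.
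\item[(A4)] \emph{Negative association.} We have $\cov(f,g)\leq0$ for all non-decreasing $f,g\in L^2(\prob)$ depending on disjoint finite sets of edges.
\end{enumerate}
\end{assumption}

In \cite{AH}, (A4) is stated without disjointness; that condition implies ours. Our main result separates the heat kernel bound, which needs only moments, from the tail estimate on its range of validity.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let Assumption~\ref{asm:ergodic} hold.
\begin{enumerate}\setlength{\itemsep}{4pt}
\item[(i)] There is $q=q(d)<\infty$ with the following property. If $\om(e),\om(e)^{-1}\in L^q(\prob)$ for all $e\in E_d$, then there are constants $c_1,c_2\in(0,\infty)$ and a.s.\ finite random variables $R(x)\geq1$ such that
\begin{equation}\label{eq:main}
p^\om(t,x,y)\geq c_1\,t^{-d/2}\exp\big(-c_2|x-y|^2/t\big)
\end{equation}
whenever $t\geq1\vee|x-y|$ and $\sqrt t\vee|x-y|\geq R(x)$.
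\item[(ii)] Let Assumption~\ref{asm:mixing} hold as well, and let $\beta>0$, with $\beta<\gamma$ in case (A1). There is $q_0<\infty$ such that, if $\om(e),\om(e)^{-1}\in L^{q_0}(\prob)$ for all $e\in E_d$, then $c_1$, $c_2$ and $R(x)$ can be chosen so that
\[
\prob[R(x)>r]\leq c_3\,r^{-\beta},\qquad r>0 .
\]
\end{enumerate}
\end{theorem}

The exponent $q_0$ depends only on $d$, $\beta$ and, in case (A1), $\gamma$. The constants $c_i$ may also depend on the parameters in Assumption~\ref{asm:mixing} and on the assumed moments. Taking $\beta=2\alpha$ and $N(x)=R(x)^2$, we obtain the result in the form given in \cite{AH}.

\begin{corollary}\label{cor:AH}
Let Assumptions~\ref{asm:ergodic} and~\ref{asm:mixing} hold, and let $\alpha>0$, with $\alpha<\gamma/2$ in case (A1). There is $q_0<\infty$ such that, if $\om(e),\om(e)^{-1}\in L^{q_0}(\prob)$ for all $e\in E_d$, then \eqref{eq:main} holds for all $x,y\in\Z^d$ and $t\geq N(x)(1\vee|x-y|)$, where the random variables $N(x)$ satisfy $\prob[N(x)>r]\leq c_3\,r^{-\alpha}$ for all $r>0$.
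\end{corollary}

The main theorem of \cite{AH}, Theorem~1.4 there, asserts this for some $\alpha>d(d-1)-2$. Corollary~\ref{cor:AH} therefore contains it under (A2), (A3) and (A4), and under (A1) except when
\begin{equation}\label{eq:range}
d\geq4\qquad\text{and}\qquad d^2<\gamma\leq2d(d-1)-4 .
\end{equation}
In the range \eqref{eq:range} we do not prove the statement as printed, because it is false there. Indeed, the threshold $\gamma/2$ cannot be improved.

\begin{proposition}\label{prop:sharp}
For all $d\geq2$ and $\gamma>d^2$ there is a law $\prob$ satisfying Assumption~\ref{asm:ergodic} and (A1) with exponent $\gamma$, under which $\om(e)\geq1$ has moments of all orders, and which has the following property. If a constant $c_1>0$ and a random variable $N$ are such that a.s.\ $p^\om(t,0,0)\geq c_1t^{-d/2}$ for all $t\geq N$, and if $\prob[N>r]=O(r^{-\alpha})$, then $\alpha\leq\gamma/2$.
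\end{proposition}

\begin{remark}
(i) The discrepancy comes from Case~1 of the proof of \cite[Theorem~1.4]{AH}. There, averages over a ball of radius $\sqrt t$ are estimated under the condition $t\geq N_1(0)$, whereas $\sqrt t\geq N_1(0)$ is needed. With this correction, that proof gives the stated exponent for the times $t\geq N(x)(N(x)\vee|x-y|)$. Theorem~\ref{thm:main}, with $N=R$, contains this version in all cases, including \eqref{eq:range}.

(ii) Like \cite[Theorem~1.4]{AH}, our results assert that some finite moments suffice. We have not optimised $q$ and $q_0$, nor compared them with the values in \cite[Remark~1.5]{AH}, which involve an exponent from the Harnack inequality.
\end{remark}

\subsection{The Method}
Chaining (see \cite{FS86}) proves \eqref{eq:main} by multiplying near-diagonal bounds along $k\approx|x-y|^2/t$ boxes that join $x$ to $y$. Each box has a cost, given by a local average of a power of $W$, and the total cost has to be $O(k)$. In \cite{AH} the chain is prescribed. Its boxes fill a thin tube, on which the ergodic theorem gives no control. All such tubes are therefore handled by a covering argument and union bounds, based on a different moment inequality for each of (A1)--(A4). The near-diagonal bound is imported from the Harnack inequality of \cite{ADS16}, whose proof rests on Moser iteration. We simplify both parts.

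First, we choose the chain at random. For $j\leq k/2$ its $j$-th box is spread over about $j^d$ of the $k^d$ boxes of a single large cube, and symmetrically for $j>k/2$. By Jensen's inequality, its expected cost is at most $(k/j)^{1/2}$ times a power of an average over that cube, and these factors sum to $O(k)$. So only cubes centred at $x$ have to be controlled. Averaging over paths in this way underlies Morrey's inequality, and it was used by Boivin and Derriennic \cite{BD91} and Boivin \cite{Bo90} for cocycles and first passage percolation. See \cite{NZ22} for a related use of trajectories in parabolic regularity theory.

Second, we prove the near-diagonal bound directly, without iteration and without a heat kernel upper bound. An energy estimate for a concave power of the kernel, of the type introduced by Boccardo and Gallou\"et \cite{BG89}, takes the place of the entropy in Nash's moment bound \cite{Na58}. It shows that the kernel has the expected size on a fair part of the cube. The logarithmic estimate of Nash, Moser and Kruzhkov \cite{Na58,Mo64,Kr64} then shows that, at most times, the kernel is bounded below on two thirds of the cube. Any two such sets overlap, and the semigroup property gives a pointwise bound.

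Beyond elementary inequalities, the proof of Theorem~\ref{thm:main} quotes only the ergodic theorem and the classical Sobolev--Poincar\'e inequality on a cube.

\smallskip
Section~\ref{sec:conc} contains the only use of Assumption~\ref{asm:mixing} in that proof, a tail estimate for the average over one cube. Section~\ref{sec:lower} establishes two deterministic heat kernel bounds and deduces Theorem~\ref{thm:main}. Section~\ref{sec:sharp}, which is independent of the others, proves Proposition~\ref{prop:sharp}. The letter $c$ stands for constants in $(0,\infty)$ whose values are unimportant. We write
\[
Q(x,r):=\{z\in\Z^d:|z-x|_\infty\leq r\},\qquad
\norm f_{s,A}:=\Big(\frac1{|A|}\sum_{z\in A}|f(z)|^s\Big)^{1/s}.
\]

\section{A concentration estimate on cubes}\label{sec:conc}

We only need an average to stay below some large constant. After a truncation, three standard devices give this: Newman's covariance inequality \cite{Ne80}, the level-set argument of Gromov and Milman \cite{GM83}, and the product inequality for negatively associated variables \cite{JP83}. We include the arguments.

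\begin{proposition}\label{prop:conc}
Let Assumptions~\ref{asm:ergodic} and~\ref{asm:mixing} hold. Let $q\geq1$ and $\beta>0$, with $\beta<\gamma$ in case (A1). There is $q_0\in[q,\infty)$ such that, if $\om(e),\om(e)^{-1}\in L^{q_0}(\prob)$ for all $e\in E_d$, then for some constant $K_0$,
\[
\prob\big[\norm W_{q,Q(0,n)}>K_0\big]\leq c\,n^{-\beta},\qquad n\in\N .
\]
\end{proposition}

\begin{proof}
Write $Q=Q(0,n)$. Since $W(z)$ is the sum of the $4d$ terms $\om(z,z+u)^{\pm1}$ with $|u|=1$, it is enough to treat one of them. Fix $u$ and the sign. For some $\eps\in(0,1]$ specified below, put
\[
Y_z:=\om(z,z+u)^{\pm q},\qquad Z_z:=Y_z\wedge n^\eps,\qquad
F:=\frac1{|Q|}\sum_{z\in Q}Z_z,\qquad a:=\mean[Y_0].
\]
The $Z_z$ are functions of distinct edges, all monotone in the same direction, and $\mean[F]\leq a$. Let $q_0:=q(d+\beta)/\eps$. By Markov's inequality, the probability that $Y_z\neq Z_z$ for some $z\in Q$ is at most $c\,n^{-\beta}$. It remains to find a constant $K$ with $\prob[F>K]\leq c\,n^{-\beta}$.

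\medskip
\emph{Under (A1) or (A3).} Let $\bar Z_z:=Z_z-\mean[Z_z]$, $m\in\N$ and $1\leq\ell\leq n$. The moment $\mean[(F-\mean[F])^{2m}]$ is the average over $(z_1,\dots,z_{2m})\in Q^{2m}$ of $\mean[\bar Z_{z_1}\cdots\bar Z_{z_{2m}}]$, and each of these terms is at most $n^{2m\eps}$. Join two distinct indices $i,j$ if $|z_i-z_j|\leq\ell$. If no index is isolated, the resulting graph contains a forest with $m$ edges, so the proportion of such tuples is at most $c\,(\ell/n)^{dm}$.

Suppose instead that some index, say $1$, is isolated, and set
\[
G:=\prod_{j\geq2}\bar Z_{z_j},\qquad H:=n^{(2m-2)\eps}\sum_{j\geq2}Z_{z_j}.
\]
Both $H+G$ and $H-G$ are non-decreasing functions of the $Z_z$. Hence, under (A1),
\[
\big|\mean[\bar Z_{z_1}G]\big|=|\cov(Z_{z_1},G)|\leq\cov(Z_{z_1},H)\leq c\,n^{2m\eps}\ell^{-\gamma}.
\]
Under (A3) the left side vanishes for $\ell\geq\mathfrak R$, so it obeys the same final bound with $\gamma:=\beta+1$. In both cases,
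\[
\prob[F>a+1]\leq\mean\big[(F-\mean[F])^{2m}\big]\leq c\,n^{2m\eps}\big(\ell^{-\gamma}+(\ell/n)^{dm}\big).
\]
Choose $\beta'\in(\beta,\gamma)$ and $\ell=n^{\beta'/\gamma}$, then $m$ with $dm(1-\beta'/\gamma)\geq\beta'$, and finally $\eps$ with $2m\eps\leq\beta'-\beta$. The right side is then at most $c\,n^{-\beta}$.

\medskip
\emph{Under (A2).} Take $\eps=1/4$, so that $Z_z$ is a $q\sqrt n$-Lipschitz function of one conductance. For $\theta\geq2a$ let $f:=(F-\theta)_+\wedge1$. Then $\prob[f=0]\geq1/2$ by Markov's inequality, and $\sum_e(\partial_ef)^2\leq q^2n|Q|^{-1}\mathbf 1_{\{F\geq\theta\}}$. As $|Q|\geq n^2$,
\[
\tfrac12\prob[F\geq\theta+1]\leq\prob[f=0]\prob[f=1]\leq\var(f)\leq c\,n^{-1}\prob[F\geq\theta].
\]
Applying this $\lceil\beta\rceil$ times gives $\prob[F\geq2a+\lceil\beta\rceil]\leq c\,n^{-\beta}$.

\medskip
\emph{Under (A4).} Take $\eps=1$. Splitting off one factor at a time, and using $e^s\leq1+2s$ on $[0,1]$, we get $\mean[e^{|Q|F/n}]\leq\prod_{z\in Q}\mean[e^{Z_z/n}]\leq e^{2a|Q|/n}$. Thus $\prob[F>2a+1]\leq e^{-|Q|/n}\leq e^{-n}$.
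\end{proof}

\section{Lower bounds on the heat kernel}\label{sec:lower}

The two propositions in this section hold for every $\om\in\Omega$, and we drop the superscript $\om$. Orient the edges arbitrarily and let $\nabla f(e)$ be the increment of $f$ along $e$. We shall use the Sobolev--Poincar\'e inequality: if $1\leq\sigma<d$, $1/\sigma^*=1/\sigma-1/d$ and $B=Q(x,n)$ with $n\in\N$, then
\begin{equation}\label{eq:sob0}
\min_{a\in\R}\norm{f-a}_{\sigma^*,B}\leq c(d,\sigma)\,n\,\Big(\frac1{|B|}\sum_{e\subset B}|\nabla f(e)|^\sigma\Big)^{1/\sigma}.
\end{equation}
This is the Euclidean inequality (see e.g.\ \cite[Section~4.5]{EG92}) applied to the multilinear interpolation of $f$.

We start with the near-diagonal bound, which replaces \cite[Proposition~4.7]{ADS16}.

\begin{proposition}\label{prop:near}
There is $\kappa=\kappa(d)\geq2d$ such that for all $x\in\Z^d$, $r\in\N$, $y\in Q(x,r)$ and $T\in[r^2/72,r^2]$,
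\[
p(T,x,y)\geq r^{-d}\exp\big(-\norm W_{2d,Q(x,3r)}^{\kappa}\big).
\]
\end{proposition}

\begin{proof}
Let $K:=\norm W_{2d,Q(x,3r)}$, and write $A\lesssim A'$ if $A\leq K^cA'$ for some $c=c(d)$. As $K\geq8$, this notation absorbs all constants depending only on $d$. From $1/W\leq\mu\leq W$ and Jensen's inequality,
\begin{equation}\label{eq:vol}
r^d\lesssim\mu(Q(x,r))\leq\mu(Q(x,3r))\lesssim r^d .
\end{equation}
Put $B:=Q(x,2r)$ and $\pi:=\mu/\mu(B)$, a measure on $\Z^d$ with $\pi(B)=1$, and let $\norm\cdot_s$ be the norm of $L^s(B,\pi)$. Define
\[
\cD(f,g):=\frac{r^2}{\mu(B)}\sum_{e\in E_d}\om(e)\,\nabla f(e)\,\nabla g(e),\qquad \cD(f):=\cD(f,f),
\]
and let $\cD_B(f)$ be the contribution to $\cD(f)$ of the edges inside $B$. We define exponents $2<b<\rho$ by
\[
\frac1b=\frac12-\frac1{6d},\qquad\frac1\rho=\frac12-\frac1{2d}.
\]
Apply \eqref{eq:sob0} with $1/\sigma=1/2+1/(4d)$, so that $1/\rho=1/\sigma^*+1/(4d)$. By H\"older's inequality and \eqref{eq:vol}, $\norm g_\rho\lesssim\norm g_{\sigma^*,B}\norm{W^{1/2}}_{4d,B}$ for every $g$, and the right side of \eqref{eq:sob0} is $\lesssim\cD_B(f)^{1/2}\norm{W^{1/2}}_{4d,B}$. Since $\norm{W^{1/2}}_{4d,B}\lesssim1$, we obtain
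\begin{equation}\label{eq:sob}
\Big\lVert f-\int_Bf\md\pi\Big\rVert_\rho\leq2\min_{a\in\R}\norm{f-a}_\rho\lesssim\cD_B(f)^{1/2}.
\end{equation}

For an arbitrary $y\in Q(x,r)$ let $u_t=u^y_t:=\mu(B)\,p(r^2t,y,\cdot)$. The generator is bounded on $L^1(\Z^d,\pi)$, so $t\mapsto u_t$ is continuously differentiable in this space, and summation by parts is justified. Thus
\begin{equation}\label{eq:heat}
\int u_t\md\pi=1,\qquad\int f\,\partial_tu_t\md\pi=-\cD(f,u_t)\quad\text{for all bounded }f .
\end{equation}

\medskip
\emph{Step 1: an energy estimate for a power of $u$.} Let $v_t:=(1+u_t)^{1/b}$ and $h(s):=(1+s)^{2/b}-1$. For $s\geq0$ we have $0\leq h(s)\leq s$, the derivative $h'$ is bounded, and $-h''(s)=c\,\big(\frac{\mathrm d}{\mathrm ds}(1+s)^{1/b}\big)^2$ with $c>0$, because $b>2$. By the Cauchy--Schwarz inequality, $-\nabla h'(u_t)\,\nabla u_t\geq c\,(\nabla v_t)^2$ on every edge. Therefore
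\[
\frac{\mathrm d}{\mathrm dt}\int h(u_t)\md\pi=-\cD\big(h'(u_t),u_t\big)\geq c\,\cD(v_t).
\]
The integral on the left stays in $[0,1]$. Moreover $\norm{v_t}_b^b\leq2$. With $S_t:=1+\cD(v_t)^{1/2}$, these facts and \eqref{eq:sob} give
\begin{equation}\label{eq:S}
\int_0^1S_t^2\md t\lesssim1\qquad\text{and}\qquad\norm{v_t}_\rho\lesssim S_t .
\end{equation}

\medskip
\emph{Step 2: the set where $u\geq1/4$ is not too small.} Let $\phi(z):=(2-|z-x|_\infty/r)_+\wedge1$. Its gradient is bounded by $1/r$ and is supported on edges inside $B$. We have $|\nabla u_t(e)|\leq b\,|\nabla v_t(e)|\max_{z\in e}v_t(z)^{b-1}$. The Cauchy--Schwarz inequality, followed by H\"older's inequality with $1/\rho+(2b-3)/b=1$, yields
\[
|\cD(\phi,u_t)|\leq b\,S_t\Big(\int_Bv_t^{2b-2}\md\pi\Big)^{1/2}
\leq b\,S_t\big(\norm{v_t}_\rho\,\norm{v_t}_b^{2b-3}\big)^{1/2}\lesssim S_t^{3/2}.
\]
Since $\int\phi\,u_0\md\pi=\phi(y)=1$, it follows from \eqref{eq:heat} and \eqref{eq:S} that
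\[
1-\int\phi\,u_t\md\pi\lesssim\int_0^tS_s^{3/2}\md s\lesssim t^{1/4},\qquad t\leq1 .
\]
So there is $\delta_0=K^{-c}$ such that $\int_Bu_t\md\pi\geq1/2$ for all $t\leq\delta_0$. For these $t$, the set $A_t:=\{z\in B:u_t(z)\geq1/4\}$ satisfies
\[
\frac14\leq\int_{A_t}v_t^b\md\pi\leq\big(\norm{v_t}_\rho\,\pi(A_t)^{1/(3d)}\big)^b,
\]
by H\"older's inequality with $1/b-1/\rho=1/(3d)$. Hence
\begin{equation}\label{eq:A}
\pi(A_t)^{-1}\lesssim S_t^{3d},\qquad t\leq\delta_0 .
\end{equation}

\medskip
\emph{Step 3: an energy estimate for the logarithm.} Let $\lambda\geq5$; the implicit constants below do not depend on $\lambda$. Put $w_t:=\log(u_t+e^{-\lambda})$ and $\psi(z):=(3-|z-x|_\infty/r)_+\wedge1$. On an edge from $z$ to $z'$, with $\xi:=w_t(z')-w_t(z)$,
\[
-\nabla\big(\psi^2e^{-w_t}\big)\,\nabla u_t=\psi(z)^2(e^\xi-1)+\psi(z')^2(e^{-\xi}-1).
\]
This is at least $-(\nabla\psi)^2$ by the inequality of arithmetic and geometric means. Inside $B$, where $\psi=1$, it equals $2\cosh\xi-2\geq\xi^2$. So \eqref{eq:heat} gives
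\[
\frac{\mathrm d}{\mathrm dt}\int\psi^2w_t\md\pi\geq\cD_B(w_t)-\cD(\psi).
\]
Now $-\lambda\leq w_t\leq u_t$, and both $\cD(\psi)$ and $\int\psi^2\md\pi$ are at most $\pi(Q(x,3r))\lesssim1$. Integrating in time,
\begin{equation}\label{eq:log}
\int_0^1\cD_B(w_t)\md t\lesssim\lambda .
\end{equation}
Let $C_t:=\{z\in B:u_t(z)\leq e^{-\lambda}\}$. The values of $w_t$ on $A_t$ exceed those on $C_t$ by at least $\lambda-\log8\geq\lambda/2$. Hence the variance of $w_t$ on $(B,\pi)$ is at least $\pi(A_t)\pi(C_t)\lambda^2/4$. By \eqref{eq:sob} and \eqref{eq:A},
\begin{equation}\label{eq:C}
\pi(C_t)\lesssim\lambda^{-2}S_t^{3d}\,\cD_B(w_t),\qquad t\leq\delta_0 .
\end{equation}

\medskip
\emph{Step 4: overlap.} Let $n:=\lceil1/\delta_0\rceil$ and $\delta:=T/(nr^2)$, so that $\delta\leq\delta_0$ and $1/\delta\leq72n\lesssim1$. By \eqref{eq:S}, \eqref{eq:log} and Markov's inequality, $S_t^2+\cD_B(w_t)/\lambda\lesssim1$ for all $t\in[0,\delta]$ outside a set of measure at most $\delta/3$. Call the remaining times \emph{good for $y$}. At these times \eqref{eq:C} reads $\pi(C_t)\lesssim1/\lambda$, so a choice $\lambda=K^c$ makes $\pi(C_t)\leq1/3$.

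Given $y,y'\in Q(x,r)$, there is $t\in[0,\delta]$ such that $t$ is good for $y$ and $\delta-t$ is good for $y'$. Then $u^y_t$ and $u^{y'}_{\delta-t}$ both exceed $e^{-\lambda}$ on a set of $\pi$-measure at least $1/3$. By symmetry and the semigroup property,
\[
\mu(B)\,p(T/n,y,y')=\int u^y_t\,u^{y'}_{\delta-t}\md\pi\geq\tfrac13e^{-2\lambda}.
\]
Taking $n$ such steps within $Q(x,r)$ gives $\mu(B)\,p(T,x,y)\geq\big(\tfrac13e^{-2\lambda}\pi(Q(x,r))\big)^n$. This proves the claim, because $n$, $\lambda$, $\pi(Q(x,r))^{-1}$ and $r^{-d}\mu(B)$ are all $\lesssim1$.
\end{proof}

We now chain along a random path. From here on we fix $q:=2d\kappa$.

\begin{proposition}\label{prop:chain}
There is $c_4=c_4(d)$ such that for all $x,y\in\Z^d$ and $t\geq1\vee|x-y|$, with $L:=\sqrt t\vee|x-y|$,
\[
p(t,x,y)\geq t^{-d/2}\exp\big(-c_4\norm W_{q,Q(x,23L)}^\kappa\,L^2/t\big).
\]
\end{proposition}

\begin{proof}
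We may take $x=0$. Write $Q:=Q(0,23L)$, $k:=\lceil L^2/t\rceil$ and $\ell:=\lceil t/L\rceil$. Both $L^2/t$ and $t/L$ are at least $1$, so
\[
L\leq k\ell\leq4L,\qquad\ell^2/8\leq t/k\leq\ell^2,\qquad\ell\leq2\sqrt t\leq2L .
\]
Take independent random variables $U$, uniform on $[0,1)^d$; $V_1,\dots,V_{k-1}$, uniform on $\{0,\dots,\ell-1\}^d$; and $V'$, uniform on $Q(0,9\ell)$. Let $\mathbf E$ denote expectation over them. With $V_0=V_k=0$, $m_j:=j\wedge(k-j)$, and integer parts taken coordinatewise, define
\[
Y_j:=\lfloor jy/k\rfloor+\lfloor m_j\ell\,U\rfloor+V_j,\qquad Y_j':=Y_j+V',\qquad0\leq j\leq k .
\]
Then $Y_0=0$, $Y_k=y$ and $|Y_{j+1}-Y_j|_\infty\leq3\ell$. Also $|Y_j|_\infty\leq5L$, so all $Y_j$ and $Y_j'$ lie in $Q$.

Given $U$, the vector $(Y_1,\dots,Y_{k-1})$ is uniform on a set with $\ell^{d(k-1)}$ elements. Keeping only these terms in the Chapman--Kolmogorov equation, and then averaging over $U$, we find
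\[
p(t,0,y)\geq\ell^{d(k-1)}\,\mathbf E\bigg[\prod_{j=0}^{k-1}p(t/k,Y_j,Y_{j+1})\prod_{j=1}^{k-1}\mu(Y_j)\bigg].
\]
We have $\mu\geq1/W\geq e^{-W^\kappa}$. Further, since $\kappa\geq2d$, Proposition~\ref{prop:near} with $r=3\ell$ shows that $p(t/k,Y_j,Y_{j+1})\geq(3\ell)^{-d}\exp(-\norm{W^\kappa}_{1,Q(Y_j,9\ell)})$. By Jensen's inequality,
\begin{equation}\label{eq:cost}
p(t,0,y)\geq3^{-dk}\ell^{-d}\exp\bigg(-\sum_{j=0}^{k-1}\mathbf E\big[W(Y_j')^\kappa\big]-\sum_{j=1}^{k-1}\mathbf E\big[W(Y_j)^\kappa\big]\bigg).
\end{equation}
For $0<j<k$, the point $\lfloor m_j\ell\,U\rfloor$ is uniform on $(m_j\ell)^d$ vertices, while $Y_0'$ is uniform on more than $\ell^d$ vertices. So if $Z$ is one of the points $Y_j$, $Y_j'$ occurring in \eqref{eq:cost}, it takes each value with probability at most $((m_j\vee1)\ell)^{-d}$. As $|Q|\leq c\,(k\ell)^d$,
\[
\mathbf E\big[W(Z)^\kappa\big]\leq\mathbf E\big[W(Z)^q\big]^{1/(2d)}\leq c\,\Big(\frac k{m_j\vee1}\Big)^{1/2}\norm W_{q,Q}^\kappa .
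\]
The two sums in \eqref{eq:cost} are therefore at most $c\,k\norm W^\kappa_{q,Q}$. Since $k\leq2L^2/t$, $\ell\leq2\sqrt t$ and $W\geq1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a constant $K_0>\mean[W(0)^q]^{1/q}$. Let $R(x):=2^i$, where $i\geq0$ is the least integer such that $\norm W_{q,Q(x,2^j)}\leq K_0$ for all $j\geq i$. By the ergodic theorem, $R(x)$ is a.s.\ finite. If $L=\sqrt t\vee|x-y|\geq R(x)$, comparison with the cube of radius $2^j\in[23L,46L)$ gives $\norm W_{q,Q(x,23L)}\leq c\,K_0$. Since $L^2/t\leq1+|x-y|^2/t$, part~(i) follows from Proposition~\ref{prop:chain}.

For (ii), take $q_0$ from Proposition~\ref{prop:conc}, and let $K_0$ also be at least the constant found there. By stationarity, for $r\geq1$,
\[
\prob[R(x)>r]\leq\sum_{j:\,2^j>r/2}\prob\big[\norm W_{q,Q(0,2^j)}>K_0\big]\leq c\,r^{-\beta}.
\]
For $r<1$ the bound is trivial once $c_3\geq1$.
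\end{proof}

\section{Optimality of the tail exponent}\label{sec:sharp}

If all conductances in $Q(0,n)$ equal a large number $j$, then $p^\om(t,0,0)$ is of order $j^{-1}t^{-d/2}$ until times of nearly $n^2$. We show that (A1) allows this to happen with probability $n^{-\gamma-o(1)}$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{Step 1: the environment.} Let $n_j:=2^{j!}$ and, for $j\geq2$, let $\theta_j:=n_{j-1}^{-d-1}=n_j^{-(d+1)/j}$. For each $z\in\Z^d$ and $j\geq2$, give the mark $j$ to the small cube $Q(z,1)$ with probability $\theta_j$, and to the large cube $Q(z,n_j)$ with probability $\theta_j^2n_j^{-d-\gamma}$, all independently. Let $\om(e)$ be the largest mark of a cube containing $e$, or $1$ if there is none. A union bound gives
\begin{equation}\label{eq:meet}
\prob\big[\text{some cube with mark $j$ meets }Q(0,n)\big]\leq c\,n^d\theta_j,\qquad1\leq n\leq n_j .
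\end{equation}
In particular, $\om(e)$ is a.s.\ finite and has moments of all orders. As a translation-covariant function of an i.i.d.\ field, $\om$ is stationary and ergodic. As a non-decreasing function of independent variables, it satisfies the FKG inequality \cite{EPW67}.

\medskip
\emph{Step 2: polynomial mixing.} Let $f\in L^2(\prob)$ be non-decreasing and determined by the edges at $0$. By the Cauchy--Schwarz inequality we need only consider large $|x|$. Call a cube \emph{shared} if it contains both $0$ and $x$. Let $\cG$ be generated by the marks of the shared cubes, and let $J$ be the largest of these marks, or $1$ if there is none. No small cube is shared. At most $c\,n_j^d$ cubes of radius $n_j$ are shared, and none unless $2n_j\geq|x|_\infty$. Hence
\[
\prob[J=j]\leq c\,\theta_j^2\,|x|^{-\gamma}\quad(j\geq2),\qquad\prob[J=1]\geq1/2 .
\]
Let $\om'$ be the environment built without the shared cubes, and put $a_j:=\mean[f(\om'\vee j)]$. For $j\geq2$, consider the event that $J=1$ and $Q(0,1)$ has the mark $j$. It has probability at least $\theta_j/2$, it is independent of $f(\om'\vee j)$, and on it $f(\om)=f(\om'\vee j)$. Therefore
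\[
a_j^2\leq\mean\big[f(\om'\vee j)^2\big]\leq2\,\theta_j^{-1}\mean[f^2].
\]
In the same way, the event $\{J=1\}$ gives $a_1^2\leq2\mean[f^2]$. Since $\om'\leq\om\leq\om'\vee J$ and $\om'$ is independent of $\cG$, we have $a_1\leq\mean[f\,|\,\cG]\leq a_J$. It follows that
\[
\var\big(\mean[f\,|\,\cG]\big)\leq\sum_{j\geq2}\prob[J=j]\,(a_j-a_1)^2\leq c\mean[f^2]\,|x|^{-\gamma}.
\]
The same bound holds for $f\circ\tau_x$. Given $\cG$, the variables $f$ and $f\circ\tau_x$ are independent, so their covariance equals that of their conditional expectations. The Cauchy--Schwarz inequality now gives (A1).

\medskip
\emph{Step 3: the heat kernel.} Let $G_j$ be the event that some $Q(z,n_j)$ with $z\in Q(0,n_j/2)$ has the mark $j$, and that no cube meeting $Q(0,n_j)$ has a larger mark. The two requirements are independent. The first has probability at least $c\,\theta_j^2n_j^{-\gamma}$. By \eqref{eq:meet}, the second fails with probability at most $c\,n_j^d\sum_{i>j}\theta_i\leq c/n_j$. Thus $\prob[G_j]\geq n_j^{-\gamma-o(1)}$ as $j\to\infty$.

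Fix $\delta\in(0,1)$ and let $t_j:=n_j^{2-\delta}$. On $G_j$ all conductances in $Q(0,n_j/2)$ equal $j$. So $\mu^\om(0)=2dj$, and $X$ moves as a simple random walk until it reaches the boundary of this cube. The probability that it does so by time $t_j$ decays faster than any power of $n_j$. Hence
\[
p^\om(t_j,0,0)\leq c\,j^{-1}t_j^{-d/2}\qquad\text{on }G_j .
\]
For large $j$ this forces $N>t_j$ a.s.\ on $G_j$, so that $n_j^{-\gamma-o(1)}\leq c\,n_j^{-(2-\delta)\alpha}$. Letting $j\to\infty$ and then $\delta\to0$, we conclude that $\alpha\leq\gamma/2$.
\end{proof}

\end{document}
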